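\documentclass[a4paper,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{An $hp$-version of convolution quadrature on arbitrary time meshes:
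quasi-linear cost and sharp convergence orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study convolution quadrature for wave problems when the step size and the
polynomial degree are chosen freely in every timestep. Such schemes have no
Toeplitz structure, and the cost of the known algorithms is at least quadratic
in the number of steps. We give a stable marching algorithm which, for $M$
unknowns in time and tolerance $\eps$, applies the Laplace domain operator
$O(M\log M\log^2(M/\eps))$ times, at frequencies that do not depend on the
mesh. We also prove an error estimate that is uniform in the mesh and the
degrees, and we determine the exact worst-case order of Radau~IIA convolution
quadrature with variable steps. This order can be strictly smaller than the one
for constant steps, even if the steps differ only by a factor of two.
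\end{abstract}

\section{Introduction}
Time domain boundary integral equations reduce the scattering of a wave to a
convolution equation on the surface of the obstacle. Lubich's convolution
quadrature (CQ) \cite{Lub88,LO93,Lub94} discretizes this equation using only
the Laplace transform $K(s)$ of the kernel, that is, only Helmholtz problems.
For constant steps the method is well understood. Thanks to the FFT, $N$ steps
need essentially $N$ applications of $K$ \cite{BS08,Ban10}, and for low order
schemes the number of distinct frequencies can be reduced further \cite{MN24}.
If $\|K(s)\|\lesssim|s|^\mu$ in a half-plane, the Radau~IIA method with $p+1$
stages has order $\min(2p+1,\,p+2-\mu)$ \cite{BLM11}. Rieder \cite{Rie24}
rebuilt the method from discontinuous Galerkin (DG) timestepping and proved
root-exponential convergence as $p\to\infty$. He left open whether his scheme
can be evaluated robustly for large $p$, since the implementation diagonalizes
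matrices of growing size.

Adaptivity and $hp$-refinement require variable steps. These were introduced by
Lopez-Fernandez and Sauter under the name generalized CQ
\cite{LS13,LS15,LS16}, and they have come with two drawbacks. The first is
cost. The algorithm of \cite{LS15} applies $K$ at all nodes of a contour
quadrature in each step, and the number of nodes grows at least like $N$. No
substitute for the FFT has been available; see \cite{BF23}. The second is that
the proven orders are lower than for constant steps. For a class of sectorial
kernels, Guo and Lopez-Fernandez \cite{GL25} removed both drawbacks, in the
spirit of the fast and oblivious CQ \cite{SLL06}. Their methods continue $K$
into the left half-plane and do not apply to waves, for which they name
\cite{LS16} as the state of the art.

The aim of this article is to settle both questions for kernels that are
controlled only in a half-plane. Theorem~\ref{thm:fast} shows that CQ with
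arbitrary steps and degrees can be evaluated with a quasi-linear number of
applications of $K$. Each step may be chosen after the previous one has been
computed. No matrix is diagonalized, and errors in the applications of $K$ are
amplified only by a squared logarithm. Theorem~\ref{thm:L2} bounds the
discretization error in $L^2$ with a constant that is independent of the mesh
and the degrees. Theorems~\ref{thm:nodal} and~\ref{thm:sharp} show that, for
fixed $p$ and $\mu<1$, the worst-case order at the nodes of a general mesh is
\begin{equation}\label{eq:gamma}
 \gamma:=\min\Big(2p+1,\;\;p+2-\mu-\frac{3-2\mu}{4p+4}\Big).
\end{equation}
For $-1<\mu<0$, for instance, the order obtained from \cite{LS16} is $p+1$; see
\cite[Sect.~1]{GL25}. Thus most of the gap to the constant step theory can be
closed, but a part of it is real.

The key observation is that the DG time derivative with $M$ unknowns is a
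sectorial operator of angle $\pi/2-c/M$, with an absolute constant $c$
(Theorem~\ref{thm:sector}). Hence $m$ consecutive unknowns cannot distinguish
frequencies whose ratio is closer to one than $c/m$, however the steps and
degrees are distributed. We combine this with two known ideas: the recursive
splitting of the convolution from \cite{HLS85,Ban10}, and butterfly algorithms
\cite{MB96,CDY09}. In our butterfly, the two dual variables are the index of
the unknown and the logarithm of the frequency.

Section~\ref{sec:model} describes the model problem and the class of kernels.
Section~\ref{sec:DG} proves the resolvent estimate for DG timestepping, and
Section~\ref{sec:CQ} defines the quadrature. The fast algorithm is the subject
of Section~\ref{sec:fast}, and the error analysis that of
Section~\ref{sec:error}. Section~\ref{sec:scattering} applies both to
scattering, and Section~\ref{sec:practical} discusses practical points and
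limitations. Appendix~\ref{sec:sharp} proves that \eqref{eq:gamma} is sharp.

\section{Model problem}\label{sec:model}
Let $\Gamma$ be the boundary of a bounded Lipschitz obstacle in two or three
dimensions. We call a function of time \emph{causal} if it vanishes for
$t\le0$. The sound-soft scattered field is the causal solution of
\[
 \partial_t^2u-\Delta u=0\quad\text{outside the obstacle},\qquad
 u=g:=-u^{\mathrm{inc}}\quad\text{on }\Gamma,
\]
where $g$ is causal. We scale time so that the final time is $1$.

\subsection{Boundary integral equations and transfer operators}
Writing $u$ as a retarded single layer potential with density $\lambda$ gives
$V(\partial_t)\lambda=g$, where $V(s)$ is the single layer operator of
$\Delta-s^2$. For a closed subspace $Z\subseteq H^{-1/2}(\Gamma)$, let
$V_Z^{-1}(s):H^{1/2}(\Gamma)\to Z$ be the Galerkin solution operator. The space
$Z$ may be a boundary element space or all of $H^{-1/2}(\Gamma)$. The
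coercivity of $V(s)$ has the following consequence.

\begin{proposition}[{\cite{BH86}, \cite[Sect.~2.6]{Say16}}]\label{prop:V}
$V_Z^{-1}$ is holomorphic on $\C_+:=\{\Re s>0\}$, and
$\|V_Z^{-1}(s)\|\le C_\Gamma|s|^2/(\Re s\,\min(1,\Re s))$ with $C_\Gamma$
independent of $Z$.
\end{proposition}

We use nothing else about the wave equation. Let $\XX,\YY$ be complex Hilbert
spaces. For a holomorphic map $K:\C_+\to L(\XX,\YY)$ and $\mu\in\R$ we set
\[
 \|K\|_\mu:=\sup_{\Re s\ge\sigma}|s|^{-\mu}\|K(s)\|,
\]
where $\sigma\in(0,1/16]$ is an absolute constant fixed in \eqref{eq:sigma}.
If $\|K\|_\mu<\infty$, $r>\mu+1$ and $g\in C^r(\R;\XX)$ is causal, then on
$[0,1]$
\begin{equation}\label{eq:conv}
 K(\partial_t)g=\int_0^1\kappa_r(x)\,g^{(r)}(\cdot-x)\,dx,\qquad
 \kappa_r(x):=\frac1{2\pi\ii}\int_{\sigma+\ii\R}K(\zeta)\zeta^{-r}e^{\zeta x}\,d\zeta .
\end{equation}
Unless stated otherwise, constants $C,c>0$ and those hidden in $\lesssim$ and
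$O(\cdot)$ are absolute.

\section{Discontinuous Galerkin timestepping}\label{sec:DG}
Let $0=t_0<\dots<t_N=1$. The element $I_n:=(t_{n-1},t_n]$ has length $h_n$ and
carries a degree $p_n\ge0$. We assume no relation between these numbers, and we
write
\[
 m_n:=p_n+1,\quad M:=\sum_nm_n,\quad h:=\max_nh_n,\quad h_{\min}:=\min_nh_n,
 \quad p_{\max}:=\max_np_n .
\]
A \emph{block} is an interval $J=(a,b]$ that is a union of elements. Let
$\Sp_J$ be the space of functions on $J$ that are complex polynomials of degree
at most $p_n$ on each $I_n\subseteq J$, and let $M_J:=\dim\Sp_J$. We write
$(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2$. The
DG derivative $D_J:\Sp_J\to\Sp_J$ and the function $\ell_J\in\Sp_J$ are defined
by requiring, for all $u,v\in\Sp_J$ and $\xi\in\C$,
\begin{equation}\label{eq:DG}
 (D_Ju-\xi\ell_J,v)=\sum_{I_n\subseteq J}\Big(\int_{I_n}u'\,\overline v\,dt
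 +\big(u(t_{n-1}^+)-u(t_{n-1})\big)\overline{v(t_{n-1}^+)}\Big),\qquad u(a):=\xi .
\end{equation}
We omit the index when $J=(0,1]$. A hat refers to the mesh that consists of the
single element $(0,1]$. All operators act with the same norm on $\XX$-valued
functions, that is, on $\Sp_J\otimes\XX$.

The DG solution of $y'=sy+f$, $y(a)=\xi$, is $(D_J-s)^{-1}(f+\xi\ell_J)$. A
block interacts with its neighbors through the three rational functions
\[
 v_J(s):=(D_J-s)^{-1}\ell_J,\qquad R_J(s):=v_J(s)(b),\qquad
 A_J(s)f:=\big[(D_J-s)^{-1}f|_J\big](b).
\]
If $J$ consists of a block $J'$ followed by a block $J''$, then stepping
through $J'$ and $J''$ in turn gives
\begin{equation}\label{eq:merge}
 R_J=R_{J''}R_{J'},\qquad A_J=R_{J''}A_{J'}+A_{J''},\qquad
 v_J=v_{J'}+R_{J'}v_{J''},
\end{equation}
where functions are extended by zero. For the empty block we set $R=1$, $A=0$
and $v=0$.

\subsection{Energy estimates}
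The test function in the next proof goes back to Walkington \cite{Wal14}; see
\cite{Gom26} for its combination with Radau interpolation. We need that it
comes from an inner product.

\begin{lemma}\label{lem:energy}
There is an inner product $\langle\cdot,\cdot\rangle$ on $\Sp_J$ with
$\|u\|^2\le\langle u,u\rangle\le2\|u\|^2$ such that $w:=D_Ju-\xi\ell_J$
satisfies, for all $u$ and $\xi$,
\begin{align}
 2\Re(w,u)&\ge|u(b)|^2-|\xi|^2,\label{eq:en1}\\
 2\Re\langle w,u\rangle&\ge\|u\|^2+|u(b)|^2-2|\xi|^2.\label{eq:en2}
\end{align}
In particular, the spectrum of $D_J$ lies in $\{\Re s\ge1/4\}$.
\end{lemma}
\begin{proof}
On $I_n$ take the Radau rule with $m_n$ nodes, one of which is the left
endpoint. It has positive weights and is exact for degree $2p_n$. For a
positive affine function $\omega$, let $\langle w,u\rangle_\omega$ be the
composite rule applied to $\omega w\overline u$. Let $v\in\Sp_J$ interpolate
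$\omega u$ at the nodes. By exactness, $\langle w,u\rangle_\omega=(w,v)$ and
$\int_{I_n}u'\overline v=\int_{I_n}\omega u'\overline u$. Moreover
$v(t_{n-1}^+)=\omega(t_{n-1})u(t_{n-1}^+)$. We insert $v$ in \eqref{eq:DG} and
integrate by parts:
\[
 2\Re\langle w,u\rangle_\omega=-\omega'\|u\|^2+\omega(b)|u(b)|^2-\omega(a)|\xi|^2
 +\sum_{I_n\subseteq J}\omega(t_{n-1})|u(t_{n-1}^+)-u(t_{n-1})|^2 .
\]
The choices $\omega=1$ and $\omega(t)=2-t$ give the two inequalities.
\end{proof}

Consider the single element $(0,1]$ with degree $p$. Let $L_j$ be the Legendre
polynomials on it, so that $L_j(1)=1$, $L_j(0)=(-1)^j$, $\|L_j\|^2=1/(2j+1)$
and $L_{j+1}'-L_{j-1}'=2(2j+1)L_j$. For $w=\widehat Du-\xi\widehat\ell$ we have
$(w,L_j)=u(1)-(-1)^j\xi-(u,L_j')$. With $x_j:=(w,L_j)$ and $x_{-1}:=u(1)+\xi$,
this gives
\begin{equation}\label{eq:rec}
 x_0=u(1)-\xi,\qquad x_{j+1}=x_{j-1}-2(2j+1)(u,L_j)\quad(0\le j<p).
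\end{equation}
Summation yields $x_{p-1}+x_p=2(2p+1)(u,L_p)$. For $\xi=0$ we have
$x_{-1}=x_0$. Hence $\widehat D^{-1}$ is tridiagonal in the Legendre basis,
with nonzero off-diagonal entries, as is known from the $W$-transformation
\cite[Sect.~IV.5]{HW96}.

\subsection{Sectoriality}
We first bound the DG solution on one element for imaginary $s$.

\begin{lemma}\label{lem:local}
Let $y\in\R$, $\tau_n:=\min(h_n,m_n/|y|)$, and let $u,f\in\Sp_{I_n}$ satisfy
$D_{I_n}u-\xi\ell_{I_n}=\ii yu+f$. Then
\[
 \|u\|^2\lesssim\tau_n\big(|\xi|^2+|u(t_n)|^2\big)+\tau_n^2\|f\|^2 .
\]
\end{lemma}
\begin{proof}
The statement is invariant under scaling, so let $I_n=(0,1]$ and drop the index
$n$. If $|y|\le4m$, then $\tau\ge1/4$, and \eqref{eq:en2} gives
$\|u\|^2\le2|\xi|^2+4\|f\|\|u\|$, which suffices.

Let $|y|>4m$. Put $w:=\ii yu+f$, $f_j:=(f,L_j)$ and $\beta_j:=2(2j+1)/y$. The
numbers $\beta_0,\dots,\beta_p$ have modulus and total variation at most $1$.
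The recursion \eqref{eq:rec} becomes
\[
 x_{j+1}=x_{j-1}+\ii\beta_j(x_j-f_j).
\]
For real $|\beta|\le1$, define a norm on $\C^2$ by
$N_\beta(z_1,z_2)^2:=|z_1|^2+|z_2|^2+\beta\Re(\ii z_2\overline{z_1})$. Its
square lies between $\frac12$ and $\frac32$ times $|z_1|^2+|z_2|^2$. Direct
calculation shows
\[
 N_\beta(z_2,z_1+\ii\beta z_2)=N_\beta(z_1,z_2),\qquad
 N_{\beta'}^2\le(1+|\beta-\beta'|)N_\beta^2 .
\]
Thus $E_j:=N_{\beta_j}(x_{j-1},x_j)$ satisfies
$E_{j+1}\le e^{|\beta_{j+1}-\beta_j|/2}(E_j+|\beta_jf_j|)$. Since
$\sum_{j\le p}(2j+1)=m^2$, the Cauchy--Schwarz inequality gives
$\sum_j|\beta_jf_j|\le2m\|f\|/|y|\le\|f\|$. Therefore
$|x_j|\lesssim|\xi|+|u(1)|+\|f\|$ for all $j$, and
\[
 |y|\,\|u\|\le\|w\|+\|f\|\le m\max_j|x_j|+\|f\|\lesssim m\big(|\xi|+|u(1)|+\|f\|\big).
\]
As $\tau=m/|y|\le1$, the claim follows.
\end{proof}

\begin{theorem}[Sectoriality]\label{thm:sector}
There is an absolute constant $c_0\in(0,1/8]$ with the following property. If
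$J$ is a block, $m\ge M_J$, and
\[
 s\in\Omega_m:=\big\{s\in\C:\ |\Re s|\le c_0\max(1,|\Im s|/m)\big\},
\]
then $D_J-s$ is invertible and
\[
 \|(D_J-s)^{-1}\|+\|A_J(s)\|^2+\|v_J(s)\|^2\lesssim\min(1,m/|s|),\qquad
 |R_J(s)|\lesssim1 .
\]
\end{theorem}
\begin{proof}
Let $y:=\Im s$ and $\tau:=\min(1,m/|y|)$. Then $\sum_{I_n\subseteq J}\tau_n\le\tau$,
and $\tau\le2\min(1,m/|s|)$ on $\Omega_m$.

Let $(D_J-\ii y)u=f$. Applying \eqref{eq:en1} on $(a,t_n]$ gives
$|u(t_n)|^2\le2\|f\|\|u\|$ at every node of $J$. We sum Lemma~\ref{lem:local}
over the elements and obtain $\|u\|^2\lesssim\tau\|f\|\|u\|+\tau^2\|f\|^2$.
Hence
\[
 \|(D_J-\ii y)^{-1}\|\le C_0\tau,\qquad\|A_J(\ii y)\|^2\le2C_0\tau
\]
with an absolute $C_0\ge4$. For $u=v_J(\ii y)$, \eqref{eq:en1} gives
$|u(t_n)|\le1$. So $|R_J(\ii y)|\le1$, and Lemma~\ref{lem:local} gives
$\|v_J(\ii y)\|^2\lesssim\tau$.

Set $c_0:=1/(2C_0)$. On $\Omega_m$ we have $|s-\ii y|\le c_0/\tau$. By a
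Neumann series, $(D_J-s)^{-1}$ is the product of $(D_J-\ii y)^{-1}$ and a
commuting operator of norm at most $2$. This proves the first estimate. The
second follows from $R_J(s)=R_J(\ii y)+(s-\ii y)A_J(\ii y)v_J(s)$.
\end{proof}

For the rest of the article we fix
\begin{equation}\label{eq:sigma}
 \sigma:=c_0/2,\qquad\rho_k:=2^{-k}/\lceil16/c_0\rceil\quad(k\in\N_0),\qquad
 s_\pm(\zeta):=\sigma\pm\ii e^\zeta .
\end{equation}
If $|\Im\zeta|\le4\rho_k$, then $s=s_\pm(\zeta)$ satisfies
$|\Re s|\le\sigma+\tan(4\rho_k)|\Im s|\le\sigma+8\rho_k|\Im s|$. Therefore
\begin{equation}\label{eq:strip}
 s_\pm(\zeta)\in\Omega_{2^k}\qquad\text{for }|\Im\zeta|\le4\rho_k .
\end{equation}

\section{The $hp$-version of convolution quadrature}\label{sec:CQ}
\subsection{Definition of the method}
Let $\Pi g\in\Sp\otimes\XX$ be the function which, on each $I_n$, agrees with
$g$ at $t_n$ and has the same moments up to degree $p_n-1$. By
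\cite[Sect.~3]{SS00} and Stirling's formula,
\begin{equation}\label{eq:approx}
 \|g-\Pi g\|_{L^2(I_n)}\le(Ch_n/m_n)^r\|g\|_{H^r(I_n)},\qquad r=1,\dots,m_n .
\end{equation}
We write $\II$ for either $\Pi$ or interpolation at the $m_n$ Radau points of
$I_n$ that include $t_n$.

\begin{definition}\label{def:CQ}
The $hp$-CQ approximation of $K(\partial_t)g$ is $K(D)\II g$, where
\[
 K(D):=\frac1{2\pi\ii}\oint(s-D)^{-1}\otimes K(s)\,ds
\]
and the contour winds once around the spectrum of $D$ in $\C_+$.
\end{definition}

For constant steps and degrees, $D$ is block Toeplitz and $K(D)\Pi g$ is the
$p$-CQ of \cite{Rie24}. For constant degree and Radau interpolation, the values
of $(D-s)^{-1}\II g$ at the Radau points are the Radau~IIA stages for
$y'=sy+g$. In that case we obtain the generalized CQ of \cite{LS16}. As in both
works, the growth exponent $\mu$ can be lowered by applying the method to
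$s^{-r}K(s)$ and $g^{(r)}$.

\subsection{Basic properties}
We use von Neumann's inequality: if $T$ is a strict contraction on a Hilbert
space and $F$ is holomorphic and operator-valued on the unit disc, then
$\|F(T)\|\le\sup_{|z|<1}\|F(z)\|$. In this form it follows from the unitary
dilation theorem \cite[Ch.~I]{SNF70}. It has been applied to constant step CQ
in \cite{BL19}.

\begin{lemma}\label{lem:calc}
If $G$ is holomorphic for $\Re s>2\sigma$, then
$\|G(D)\|\le\sqrt2\sup_{\Re s>2\sigma}\|G(s)\|$. Moreover, for every block $J$
and $0\le\alpha\le2\sigma$,
\begin{equation}\label{eq:planch}
 \int_\R\|A_J(\alpha+\ii y)f\|_\XX^2\,dy\le4\pi\|f\|_{L^2(J)}^2 .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:en2}, the Cayley transform of $D-2\sigma$ is a strict contraction
for $\langle\cdot,\cdot\rangle$. This gives the first claim. For the second,
let $u_x:=e^{-x(D_J-\alpha)}f$. Then \eqref{eq:en2} gives
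$\frac d{dx}\langle u_x,u_x\rangle\le-\|u_x(b)\|^2$, so that
$\int_0^\infty\|u_x(b)\|^2dx\le2\|f\|^2$. Now apply Plancherel's theorem to
$A_J(\alpha+\ii y)f=\int_0^\infty e^{\ii yx}u_x(b)\,dx$.
\end{proof}

Let $\CC_k$ be the contour formed by the two rays $s_\pm(x\mp\ii\rho_k)$,
$x\in\R$, oriented upwards. It has its vertex at $\sigma$ and lies in
$\Omega_{2^k}$. In the following two formulas, $K(s)$ acts on a single vector
for each $s$.

\begin{lemma}[Rank-one representations]\label{lem:rankone}
Let $\|K\|_{-1}<\infty$, $M_J\le2^k$ and $f\in\Sp_J\otimes\XX$.
\begin{enumerate}[(i)]
\item If $J$ consists of $J'$ followed by $J''$, then
\[
 K(D_J)f=K(D_{J'})f|_{J'}+K(D_{J''})f|_{J''}
 +\frac1{2\pi\ii}\int_{\CC_k}v_{J''}(s)\otimes K(s)A_{J'}(s)f\,ds .
\]
\item If $J$ is a single element, then $R_J(s)\ne0$ and
$\|v_J(s)\|\le|R_J(s)|$ for $s\in\C_+$ outside the spectrum of $D_J$, and
\[
 K(D_J)f=\frac1{2\pi\ii}\int_{\CC_k}\frac{v_J(s)}{R_J(s)}\otimes K(s)A_J(s)f\,ds .
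\]
\end{enumerate}
\end{lemma}
\begin{proof}
The spectrum of $D_J$ lies in $\C_+\setminus\Omega_{2^k}$, hence to the right
of $\CC_k$. Since $K$ decays,
$K(D_J)=\frac1{2\pi\ii}\int_{\CC_k}(D_J-s)^{-1}\otimes K(s)\,ds$, and likewise
for $J'$ and $J''$. The resolvent is block triangular with off-diagonal block
$v_{J''}A_{J'}$. This proves (i).

For (ii), let $J=(a,b]$ and $s\in\C_+$, and consider for scalar $f$ the
equations
\begin{equation}\label{eq:back}
 (u'-su,\phi)=(f,\phi)\qquad\text{for all }\phi\in\Sp_J\text{ with }\phi(a^+)=0 .
\end{equation}
If $f=0$, we take $\phi=(t-a)u'$, divide by $s$ and take real parts:
\[
 (b-a)|u(b)|^2-\|u\|^2=2\Re(1/s)\int_J(t-a)|u'|^2\,dt\ge0 .
\]
(The same test function appears in the spectral estimate of \cite{Rie24}.)
Applied to $u=v_J(s)\neq0$, this gives the first two assertions. It also shows
that \eqref{eq:back} together with $u(b)=0$ is a nonsingular square system. Its
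solution operator $U(s)$ is therefore holomorphic on all of $\C_+$. By
substitution,
\[
 U(s)=(D_J-s)^{-1}-R_J(s)^{-1}v_J(s)A_J(s),
\]
so $U(s)=O(1/|s|)$ as $s\to\infty$ in $\C_+$. Closing the contour to the right
gives $\int_{\CC_k}U\otimes K\,ds=0$, which is the claim.
\end{proof}

\section{A fast algorithm}\label{sec:fast}
Throughout this section $\|K\|_{-1}\le1$ and $f\in\Sp\otimes\XX$. Other
exponents are treated in Remark~\ref{rem:growth}. The accuracy is controlled by
a single parameter $q\in\N$.

\subsection{Clustering in time and in frequency}
We cluster the elements by their number of unknowns and ignore their lengths.
The \emph{slot} of $I_n$ is the leftmost dyadic interval in $[0,\infty)$ of
length $2^{\lceil\log_2m_n\rceil}$ that lies to the right of the slot of
$I_{n-1}$. A slot and the gap before it have total length less than $4m_n$. So
all slots lie in $[0,2^{k_*})$, where $k_*:=\lceil\log_2(4M)\rceil$.

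Starting from this interval, we bisect until we reach a slot or an interval
that meets no slot. This produces a binary tree. A vertex has \emph{level} $k$
if its length is $2^k$. We denote a vertex by the block $J$ formed by the
elements whose slots it contains. Then $M_J\le2^k$, blocks of the same level
are disjoint, and level $k$ has at most $8M2^{-k}$ vertices.

On level $k$ we use the truncated trapezoidal rule for
$\frac1{2\pi\ii}\int_{\CC_k}$,
\[
 Q_k[F]:=\frac{\rho_k}{2\pi q}\sum_\pm\ \sum_{x\in[-q,q)\cap(\rho_k/q)\mathbb Z}
 e^{x\mp\ii\rho_k}\,F\big(s_\pm(x\mp\ii\rho_k)\big).
\]
It has $O(2^kq^2)$ nodes.

\begin{lemma}\label{lem:quad}
Let $F$ be holomorphic near $\Omega_{2^k}\cap\{\Re s\ge\sigma\}$, and let
$\|F(s)\|\le|s|^{-1}\min(1,2^k/|s|)^{1/2}$ on this set. Then
\[
 \Big\|\frac1{2\pi\ii}\int_{\CC_k}F\,ds-Q_k[F]\Big\|\lesssim2^{k/2}e^{-q/2}.
\]
For any values $F(s)$ at the nodes which obey this bound,
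$\|Q_k[F]\|\lesssim k+1$. If only $\|F(s)\|\le|s|^{-1}$ at the nodes, then
$\|Q_k[F]\|\lesssim q$.
\end{lemma}
\begin{proof}
Let $|\Im\zeta\pm\rho_k|\le\rho_k$ and $x=\Re\zeta$. Then $s=s_\pm(\zeta)$ lies
in the stated set, and $|s|\ge\max(\sigma,e^x)$. Hence
$\|e^\zeta F(s)\|\lesssim\min(e^x,1,2^{k/2}e^{-x/2})$. The integral of this
majorant and its Riemann sums are $O(k+1)$. In a strip of half-width $\rho_k$,
the infinite trapezoidal rule with step $\rho_k/q$ thus has error
$O((k+1)e^{-2\pi q})$ \cite[Thm.~5.1]{TW14}. The omitted terms sum to
$O(2^{k/2}e^{-q/2})$. The last claim follows from $|e^\zeta/s|\le1$.
\end{proof}

We store functions of $s$ as piecewise polynomials in $\zeta$. For each sign,
divide $[-q,q)$ into \emph{cells} of length $\rho_k$. Each cell holds $q$ of
the abscissas $x$ of $Q_k$. We consider families $F$ that consist of one
holomorphic function of $\zeta$ for each sign and cell. Let $|F|_{k,r}$ be the
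largest supremum of these functions over the discs of radius $r\rho_k$ around
the midpoints of their cells. By \eqref{eq:strip}, a function on $\Omega_{2^k}$
defines such a family, through $s_\pm$, for $r\le4$. The nodes of $Q_k$ lie in
the discs of their cells with $r=3$.

Let $\WW_k$ be the space of families of polynomials of degree less than $q$,
and let $T_k$ be Taylor truncation onto $\WW_k$ at the midpoints. A family of
level $k-1$ becomes one of level $k$ by using each function on both halves of
its cell. In this sense $\WW_{k-1}\subset\WW_k$. Cauchy's estimates and the
inclusion of the discs give
\begin{equation}\label{eq:taylor}
 |F-T_kF|_{k,3}\le4(3/4)^q|F|_{k,4},\qquad|F|_{k,4}\le|F|_{k-1,3}.
\end{equation}

\subsection{The algorithm and its analysis}
The influence of the past on a vertex of level $k$ is stored as a linear map
$H:\WW_k\to\YY$. We also apply $H$ to elements of $\Sp_J\otimes\WW_k$.

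\begin{algorithm}\label{alg}
Call $\mathrm{Visit}(\text{root},0)$. For a vertex $J$ of level $k$, the
procedure $\mathrm{Visit}(J,H)$ returns a pair in
$\WW_k\times(\WW_k\otimes\XX)$ and is defined as follows.
\begin{enumerate}
\item If $J$ is empty, return $(1,0)$.
\item If the vertex is a slot, output
\[
 \widetilde u|_J:=H(T_kv_J)+Q_k\big[R_J^{-1}v_J\otimes KA_Jf\big]
\]
and return $(T_kR_J,\,T_kA_Jf)$.
\item Otherwise let $J'$ and $J''$ be the left and right child. Compute
\begin{align*}
 (R',a')&:=\mathrm{Visit}(J',H|_{\WW_{k-1}}),\\
 H''(w)&:=H\big(T_k(R'w)\big)+Q_k[w\,Ka']\qquad(w\in\WW_{k-1}),\\
 (R'',a'')&:=\mathrm{Visit}(J'',H''),
\end{align*}
and return $\big(T_k(R''R'),\,T_k(R''a'+a'')\big)$.
\end{enumerate}
\end{algorithm}

A \emph{product} is the computation of $K(s)x$ for one $s$ and one $x\in\XX$.
An \emph{operation} is a scalar operation, or the addition or scaling of
vectors in $\XX$ or $\YY$.

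\begin{theorem}[Quasi-linear cost]\label{thm:fast}
There is an absolute constant $C$ such that the following holds for every mesh,
all degrees, every $K$ with $\|K\|_{-1}\le1$, every $\eps\in(0,1/2]$ and
$q\ge C\log(M/\eps)$.
\begin{enumerate}[(i)]
\item The output of Algorithm~\ref{alg} satisfies
$\|\widetilde u-K(D)f\|\le\eps\|f\|$. If each product is computed with an error
of at most $\eta|s|^{-1}\|x\|$, then
\[
 \|\widetilde u-K(D)f\|\le\big(\eps+C\eta\log^2(2M)\big)\|f\| .
\]
\item The algorithm uses $O(Mq^2\log(2M))$ products and
$O(Mq^3(\log(2M)+p_{\max}))$ operations. All frequencies belong to a set of
$O(Mq^2)$ points that depends only on $M$ and $q$.
\item The function $\widetilde u|_{I_n}$ is output before $h_j$, $p_j$ or
$f|_{I_j}$ is used for any $j>n$.
\end{enumerate}
In the construction and in these statements, $M$ may be replaced by any upper
bound for it.
\end{theorem}
\begin{proof}
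\emph{Step 1: a formula for the output.} On the leaves, let
$\widetilde R_J,\widetilde A_J,\widetilde v_J$ be the truncations of
$R_J,A_J,v_J$. On the other vertices, imitate \eqref{eq:merge}:
\[
 \widetilde R_J:=T_k(\widetilde R_{J''}\widetilde R_{J'}),\quad
 \widetilde A_J:=T_k(\widetilde R_{J''}\widetilde A_{J'}+\widetilde A_{J''}),\quad
 \widetilde v_J:=T_k(\widetilde v_{J'}+\widetilde R_{J'}\widetilde v_{J''}).
\]
Then $\mathrm{Visit}(J,H)$ returns $(\widetilde R_J,\widetilde A_Jf)$. Note
that $T_k\widetilde v_{J'}=\widetilde v_{J'}$. By induction over the tree, the
output of $\mathrm{Visit}(J,H)$ is $H(\widetilde v_J)$ plus those terms of the
following sums that belong to the subtree of $J$. At the root this reads
\begin{equation}\label{eq:output}
 \widetilde u=\sum_{\text{slots}}Q_k\big[R_J^{-1}v_J\otimes KA_Jf\big]
 +\sum_{\text{inner vertices}}Q_k\big[\widetilde v_{J''}\otimes K\widetilde A_{J'}f\big].
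\end{equation}
By Lemma~\ref{lem:rankone}, $K(D)f$ is the same expression with exact integrals
and without tildes.

\emph{Step 2: truncation errors.} Let $e_k$ be the maximum of
$|R_J-\widetilde R_J|_{k,3}$, $|A_J-\widetilde A_J|_{k,3}$ and
$|v_J-\widetilde v_J|_{k,3}$ over the vertices of level $k$, and let $e_k:=0$
if there are none. By Theorem~\ref{thm:sector}, the exact functions are $O(1)$
in $|\cdot|_{k,4}$. Suppose that $e_{k-1}\le1$. By \eqref{eq:merge} and the
second inequality in \eqref{eq:taylor}, the arguments of $T_k$ in Step~1 differ
from $R_J,A_J,v_J$ by $O(e_{k-1})$ in $|\cdot|_{k,4}$. The first inequality in
\eqref{eq:taylor} then gives $e_k\le C_1(e_{k-1}+(3/4)^q)$ with $C_1\geq1$.
Hence, for all $k$,
\[
 e_k\le e_*:=(2C_1)^{k_*+1}(3/4)^q\le(16M)^{\log_2(2C_1)}(3/4)^q,
\]
provided that $e_*\le1$. For large $C$, our assumption on $q$ even gives
$qe_*\le1$.

\emph{Step 3: proof of (i).} By Theorem~\ref{thm:sector} and
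Lemma~\ref{lem:rankone}(ii), both kinds of exact integrands satisfy the bound
of Lemma~\ref{lem:quad} up to a factor $O(\|f\|_{L^2(J)})$. Adding the tildes
changes their values at the nodes by $O(e_*|s|^{-1}\|f\|_{L^2(J)})$. So the
term of $J$ in \eqref{eq:output} has error
$O\big((2^{k/2}e^{-q/2}+qe_*)\|f\|_{L^2(J)}\big)$, and it is supported in $J$.
Since the blocks of one level are disjoint,
\[
 \|\widetilde u-K(D)f\|\lesssim(k_*+1)\big(M^{1/2}e^{-q/2}+qe_*\big)\|f\| .
\]
For large $C$ this gives the first estimate.

The returned pairs do not involve $K$. Thus \eqref{eq:output} remains valid
with the perturbed products in place of the exact ones. By
Lemma~\ref{lem:quad}, the term of $J$ changes by
$O(\eta(k+1+qe_*)\|f\|_{L^2(J)})$. Summing over the levels gives the second
estimate.

\emph{Step 4: proof of (ii).} A vertex of level $k$ has $O(2^kq)$ cells and
needs one product per node of $Q_k$. This gives $O(Mq^2)$ products per level,
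and $\sum_{k\le k_*}O(2^kq^2)=O(Mq^2)$ frequencies in total.

We store $H$ by its values on the local monomials. At an inner vertex, the
remaining work in each cell consists of re-expanding, multiplying and
evaluating polynomials of degree less than $q$, and of the transposes of these
maps. It costs $O(q^2)$ per cell, hence $O(Mq^3)$ per level.

A slot has $O(m_nq)$ cells. There $v_J(s)$ and $A_J(s)$ are obtained from
linear systems with the tridiagonal matrix $1-sD_J^{-1}$ or its transpose. One
value costs $O(m_n)$. Comparing powers of $\zeta$ in these systems yields $q$
Taylor coefficients at cost $O(m_nq^2)$. A slot therefore costs $O(m_n^2q^3)$,
and $\sum_nm_n^2\le M(p_{\max}+1)$.

\emph{Step 5: proof of (iii).} The slots are visited from left to right, and
$h_n$ and $f|_{I_n}$ are first used in the slot of $I_n$. The position of this
slot depends only on $p_1,\dots,p_n$. Each vertex entered between the slots of
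$I_{n-1}$ and $I_n$ either contains the latter or lies between the two and is
empty. So these degrees also determine the traversal up to that point.
\end{proof}

\begin{remark}\label{rem:growth}
If $\|K\|_\mu\le1$ with $\mu>-1$, let $r:=\lceil\mu+1\rceil$ and apply the
algorithm to $s^{-r}K(s)$ and $D^rf$. This evaluates the same quantity
$K(D)f$, and the bounds in (i) hold with a multiple of $\|D^rf\|$ in place of
$\|f\|$. Inverse estimates give $\|D\|\lesssim M^2/h_{\min}$. An error
$\eps\|f\|$ is therefore reached with $q\sim(r+1)\log(M/(\eps h_{\min}))$.
\end{remark}

\begin{remark}
The factor $M$ in the number of products is necessary. For $K(s)=B/s$, the
function $K(D)f$ determines the operator $B$ on the span of the $M$ coefficient
vectors of $f$, and these may be linearly independent.
\end{remark}

\section{Error analysis on arbitrary meshes}\label{sec:error}
\subsection{An estimate that is uniform in $h$ and $p$}
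For causal $\phi\in C^1(\R;\XX)$ define the defect
$\EE\phi:=\II\phi'-D\II\phi$. Since $\II\phi(t_n)=\phi(t_n)$, integration by
parts in \eqref{eq:DG} shows that it is local:
\begin{equation}\label{eq:defect}
 (\EE\phi,v)=(\II\phi'-\phi',v)+(\II\phi-\phi,v')\qquad\text{for }v\in\Sp_{I_n}.
\end{equation}
The next lemma takes the place of the $Z$-transform.

\begin{lemma}[Error representation]\label{lem:repr}
Let $\mu\le1$, $\|K\|_\mu\le1$ and $\nu:=\max(0,\lceil-\mu\rceil)$. For causal
$g\in C^5(\R;\XX)$ and $\phi_x:=g^{(4)}(\cdot-x)$ we have
\begin{equation}\label{eq:repr}
 \II K(\partial_t)g-K(D)\II g=\int_0^1G_x(D)\,\EE\phi_x\,dx,\qquad
 G_x(s)=G^0_x(s)+\sum_{l=1}^\nu B_l(x)s^{-l}.
\end{equation}
Here $G_x^0$ is holomorphic for $\Re s>\sigma$, and
$\|G_x^0(s)\|\lesssim|s|^{\mu-1}$ for $\Re s\ge2\sigma$, while
$\|B_l(x)\|\lesssim1$. The constants depend only on $\mu$.
\end{lemma}
\begin{proof}
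Set
\[
 G_x(s):=\frac1{2\pi\ii}\int_{\sigma+\ii\R}\frac{K(s)-K(\zeta)}{s-\zeta}\,
 \zeta^{-4}e^{\zeta x}\,d\zeta .
\]
The quotient is holomorphic and bounded in $\zeta$ for $\Re\zeta\ge\sigma$.
Hence $G_0=0$, the function $G_x$ is $C^1$ in $x$, and
$(\partial_x-s)G_x(s)=\kappa_4(x)-K(s)x^3/6$. We also have
$\EE\phi_x=-(\partial_x+D)\II\phi_x$ and $\II\phi_1=0$. Integration by parts in
$x$ gives
\[
 \int_0^1G_x(D)\EE\phi_x\,dx=\int_0^1\Big(\kappa_4(x)-\frac{x^3}6K(D)\Big)\II\phi_x\,dx .
\]
By \eqref{eq:conv} and Taylor's formula, this is the identity in
\eqref{eq:repr}. For the bounds we write
\[
 \frac{K(s)-K(\zeta)}{s-\zeta}=\frac{K(s)-K(\zeta)(\zeta/s)^\nu}{s-\zeta}
 -\sum_{l=1}^\nu K(\zeta)\zeta^{l-1}s^{-l}.
\]
For $\Re s\ge2\sigma$ and $\Re\zeta=\sigma$ we have $|s-\zeta|\ge\sigma$, and so
$|s|\le|s-\zeta|+|\zeta|\le2|\zeta||s-\zeta|/\sigma$. Since $0\le\mu+\nu\le1$,
the first term is $O(|s|^{\mu-1}|\zeta|^2)$, and $K(\zeta)\zeta^{l-1}$ is
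bounded. It remains to integrate against $\zeta^{-4}e^{\zeta x}$.
\end{proof}

\begin{theorem}\label{thm:L2}
Let $\|K\|_1\le1$, and let $g\in C^5(\R;\XX)$ be causal. For every mesh and all
degrees,
\begin{equation}\label{eq:L2}
 \|K(\partial_t)g-K(D)\Pi g\|\lesssim\int_0^1\big\|(1-\Pi)\,g^{(5)}(\cdot-x)\big\|\,dx .
\end{equation}
If $g\in C^{r+5}$ with $1\le r\le\min_nm_n$, the error is at most
$C^r\max_n(h_n/m_n)^r\,\|g\|_{C^{r+5}[0,1]}$.
\end{theorem}
\begin{proof}
For $\II=\Pi$ the last term in \eqref{eq:defect} vanishes, so
$\|\EE\phi_x\|\le\|(1-\Pi)\phi_x'\|$. Lemma~\ref{lem:repr} with $\mu=1$ and
Lemma~\ref{lem:calc} give $\|G_x(D)\|\lesssim1$. This bounds
$\Pi K(\partial_t)g-K(D)\Pi g$. The remaining part is
$(1-\Pi)K(\partial_t)g=\int_0^1\kappa_5(x)(1-\Pi)\phi_x'\,dx$, where
$\|\kappa_5(x)\|\lesssim1$. The last claim follows from \eqref{eq:approx}.
\end{proof}

\subsection{The order at the nodes}
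In this subsection $p_n=p$ for all $n$, and constants may depend on $p$ and
$\mu$. The function $\widehat R$ is the Pad\'e approximant of $e^z$ of type
$(p,p+1)$. With its monic denominator $P$,
\begin{equation}\label{eq:pade}
 \widehat R(z)=e^z+O(z^{2p+2}),\qquad
 |\widehat R(\ii y)|^2=1-y^{2p+2}/|P(\ii y)|^2;
\end{equation}
see \cite[Sects.~IV.3--IV.5]{HW96}. By scaling, $R_{I_n}(s)=\widehat R(h_ns)$,
and $A_{I_n}(s)$ corresponds to $h_n\widehat A(h_ns)$.

\begin{lemma}\label{lem:moments}
Let $\phi$ be causal with $\|\phi\|_{C^{2p+2}[0,1]}\le1$. Write
$\EE\phi=\sum_n\sum_{j=0}^pd_{n,j}$, where $d_{n,j}=c_{n,j}L_j$ is the $j$-th
Legendre component on $I_n$. Then $z_{n,j}:=D^{-j}d_{n,j}$ is supported in
$I_n$, and for every block $J$
\[
 \|c_{n,j}\|\lesssim h_n^{2p+1-j},\qquad\|z_{n,j}\|_{L^\infty}\lesssim h_n^{2p+1},
 \qquad A_J(s)d_{n,j}=s^jA_J(s)z_{n,j}.
\]
For each fixed $l\ge1$, the values of $D^{-l}\EE\phi$ at the nodes are
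$O(h^{2p+1})$.
\end{lemma}
\begin{proof}
With $v=L_j$, the right-hand side of \eqref{eq:defect} vanishes for polynomials
$\phi$ of degree at most $2p+1-j$. For $\Pi$ this follows from the definition.
For Radau interpolation it holds because the right-hand side is the error of
the Radau rule for $(\phi L_j)'$. Taylor expansion and scaling give the bound
for $c_{n,j}$.

By \eqref{eq:rec}, $(D_{I_n}^{-1}w)(t_n)=\int_{I_n}w$. Since $D_{I_n}^{-1}$ is
tridiagonal, $D_{I_n}^{-l}d_{n,j}$ has mean zero for $l<j$. It therefore
vanishes at $t_n$ for $1\le l\le j$, and its extension by zero is
$D_J^{-l}d_{n,j}$ for every block $J\supseteq I_n$. This gives the support of
$z_{n,j}$, and scaling gives its size. The formula for $A_J$ follows by
applying $A_J(s)w=(D_J^{-1}w)(b)+sA_J(s)D_J^{-1}w$ a total of $j$ times.

Finally, let $z_j:=\sum_nz_{n,j}$. The components with $j\ge l$ do not
contribute to $(D^{-l}\EE\phi)(t_n)$. Each of the others contributes
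$\int_0^{t_n}D^{-(l-j-1)}z_j=O(\|z_j\|)$, because $\|D^{-1}\|\lesssim1$.
\end{proof}

\begin{theorem}\label{thm:nodal}
Let $\mu<1$, $\|K\|_\mu\le1$, and let $g\in C^{2p+6}(\R;\XX)$ be causal. On
every mesh and for both choices of $\II$,
\[
 \max_n\big\|\big(K(\partial_t)g-K(D)\II g\big)(t_n)\big\|_\YY
 \lesssim h^\gamma\|g\|_{C^{2p+6}[0,1]},
\]
with $\gamma$ from \eqref{eq:gamma}. If $\mu=\frac12-p$, there is an additional
factor $\log(2/h)$.
\end{theorem}
\begin{proof}
Normalize $g$, fix $x$, and put $d:=\EE\phi_x$ and $J:=(0,t_n]$. In
\eqref{eq:repr}, the terms with $B_l$ are $O(h^{2p+1})$ at $t_n$ by
Lemma~\ref{lem:moments}. The remaining term is
$\frac1{2\pi\ii}\int_{\Re s=2\sigma}G_x^0(s)A_J(s)d\,ds$. Up to a constant, it
is bounded by
\begin{equation}\label{eq:dyadic}
 \sum_{Y\in\{2\sigma,4\sigma,\dots\}}Y^{\mu-1}S(Y),\qquad
 S(Y):=\int_{\Re s=2\sigma,\ Y\le|s|\le2Y}\|A_J(s)d\|\,|ds| .
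\end{equation}
We claim that
\begin{equation}\label{eq:S}
 S(Y)\lesssim h^{2p+1}Y^{p+1/2}\qquad\text{and}\qquad
 S(Y)\lesssim h^{p+1/2}Y^{-1/2}+h^{p+1}.
\end{equation}
The first bound follows from Lemma~\ref{lem:moments}, the Cauchy--Schwarz
inequality and \eqref{eq:planch}.

The second bound uses the numerical dissipation. Let
$\theta_l:=\min(1,h_lY)^{2p+2}$. On the strip $0\le\Re z\le2\sigma$, the
rational functions $\widehat R'(z)$ and $(1+z)\widehat A(z)$ are bounded. With
\eqref{eq:pade} we obtain, for the $s$ occurring in $S(Y)$,
\[
 |\widehat R(h_ls)|\le e^{Ch_l-c\theta_l},\qquad
 \|A_{I_l}(s)d\|\lesssim\|d\|_{L^\infty}/Y\lesssim h^{p+1}/Y .
\]
Going backwards from $t_n$, divide $J$ into blocks $J_0,J_1,\dots$, closing a
block as soon as the sum of its $\theta_l$ reaches $1$. Each sum is at most
$2$, and only the last can be less than $1$. By \eqref{eq:merge},
\[
 \|A_J(s)d\|\lesssim\sum_{k\ge0}e^{-ck}\|A_{J_k}(s)d\| .
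\]
A block $J_k$ contains at most one element with $h_lY>1$. The part of $d$ on
this element contributes $O(h^{p+1})$ to the integral of $\|A_{J_k}d\|$. On the
other elements, $\sum_lh_l^{2p+2}\le2Y^{-2p-2}$. Arguing as for the first
bound, they contribute at most a constant times
\[
 Y^{p+1/2}\Big(\sum_lh_l^{4p+3}\Big)^{1/2}
 \le Y^{p+1/2}\big(2h^{2p+1}Y^{-2p-2}\big)^{1/2}\lesssim h^{p+1/2}Y^{-1/2}.
\]
Summing over $k$ proves \eqref{eq:S}.

Let $Y_*:=h^{-(2p+1)/(2p+2)}$, so that $1\le Y_*\le1/h$. In \eqref{eq:dyadic}
we use the first bound for $Y\le Y_*$ and the second for $Y>Y_*$. Since
$\mu<1$, the terms with $Y>Y_*$ sum to at most a constant times
\[
 h^{p+1/2}Y_*^{\mu-3/2}=h^{2p+1}Y_*^{\mu+p-1/2}.
\]
The others sum to $O\big(h^{2p+1}\max(1,Y_*^{\mu+p-1/2})\big)$, with a
logarithm if the exponent vanishes. Finally,
$h^{2p+1}\max(1,Y_*^{\mu+p-1/2})=h^\gamma$.
\end{proof}

The threshold frequency $Y_*$ is familiar from rational approximation of
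semigroups \cite{BT79}. For $\mu\le\frac12-p$, the exponent $\gamma$ is the
classical order $2p+1$. In the remaining range it is smaller than the constant
step order, and it cannot be improved.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $\frac12-p<\mu<1$ and $\XX=\YY=\C$, and fix either choice of $\II$. There
are a causal $g\in C^\infty(\R)$ and $c>0$ with the following property. For
every sufficiently small $h\in2^{-\N}$, there are a mesh with all steps in
$\{h,h/2\}$ and a $K$ with $|K(s)|\le|s|^\mu$ on $\C_+$ such that
\[
 \big|\big(K(\partial_t)g-K(D)\II g\big)(1)\big|\ge c\,h^\gamma .
\]
There is also a single such $K$ for which the error on these meshes is not
$O(h^{\gamma'})$ for any $\gamma'>\gamma$.
\end{theorem}

The proof is given in Appendix~\ref{sec:sharp}. For bounded $K$, the two- and
three-stage Radau~IIA methods thus have the orders $21/8$ and $15/4$ on general
meshes, against $3$ and $4$ on uniform ones.

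\section{The CQ scattering problem}\label{sec:scattering}
Let $\lambda:=V_Z^{-1}(\partial_t)g$. This is the exact density if
$Z=H^{-1/2}(\Gamma)$, and its Galerkin semidiscretization otherwise. Put
$K_r(s):=s^{-r}V_Z^{-1}(s)$ and $\lambda^h:=K_1(D)\Pi g'$. Then $\lambda^h$ is
the Galerkin solution of $DV(D)\lambda^h=\Pi g'$. This is the indirect scheme
of \cite{Rie24}, now with arbitrary steps and degrees.

\begin{theorem}\label{thm:scattering}
Let $g\in C^\infty(\R;H^{1/2}(\Gamma))$ be causal. The following statements
hold in the spatial norm of $H^{-1/2}(\Gamma)$, with constants independent of
$Z$ and of the mesh. In (i) and (iii) they are also independent of the degrees.
\begin{enumerate}[(i)]
\item For $1\le r\le m:=\min_nm_n$,
\[
 \|\lambda-\lambda^h\|_{L^2(0,1)}\le C_\Gamma C^r\max_n(h_n/m_n)^r\,\|g\|_{C^{r+6}[0,1]}.
\]
If $\|g\|_{C^r[0,1]}\le C_g^{r+1}(r!)^\alpha$ for all $r$ and some
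$\alpha\ge1$, the error is $O(\exp(-cm^{1/\alpha}))$, with constants depending
on $\Gamma$, $C_g$ and $\alpha$.
\item For constant degree $p$, the approximation $K_{p+2}(D)\II g^{(p+2)}$ of
$\lambda$ has error $O(h^{2p+1})$ at the nodes, with a constant depending on
$\Gamma$, $p$ and $g$.
\item The function $\lambda^h$ can be computed step by step, up to an $L^2$
error of $C_\Gamma\eps\|g''\|$, by solving
\[
 O\Big(M\log(2M)\log^2\frac M{\eps h_{\min}}\Big)
\]
Helmholtz boundary integral equations, each with a single right-hand side.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{prop:V} gives $\|K_r\|_{2-r}\lesssim C_\Gamma$, and
$\lambda=K_r(\partial_t)g^{(r)}$. The estimate in (i) is
Theorem~\ref{thm:L2}. For Gevrey data its right-hand side is
$O((C_2r^\alpha/m)^r)$ with some $C_2\ge1$, and we choose
$r=\max(1,\lfloor(m/(eC_2))^{1/\alpha}\rfloor)$. Part (ii) is
Theorem~\ref{thm:nodal} with $\mu=-p$. For (iii), write
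$\lambda^h=K_3(D)D^2\Pi g'$. By \eqref{eq:defect}, $D\Pi g'$ is the
$L^2$-projection of $g''$, so $\|D^2\Pi g'\|\lesssim M^2h_{\min}^{-1}\|g''\|$.
Now apply Theorem~\ref{thm:fast} with tolerance $\eps h_{\min}/M^2$.
\end{proof}

\section{Practical aspects}\label{sec:practical}
\paragraph{Solving by marching in time}
Algorithm~\ref{alg} defines a block lower triangular operator $\widetilde K$
with $\|\widetilde K-K(D)\|\le\eps$. In a slot, the history term $H(T_kv_J)$ is
known before $f|_J$ is needed. An equation $\widetilde Kf=b$ can therefore be
solved in one traversal, inverting only the diagonal blocks. If
$2\eps\|K(D)^{-1}\|\le1$, its solution differs from $K(D)^{-1}b$ by a relative
error of at most $2\eps\|K(D)^{-1}\|$. For scattering, the history then
requires only applications of $V(s)$.

\paragraph{High degrees}
For a single element, Lemma~\ref{lem:rankone}(ii) replaces the diagonalization
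of $\widehat D$, for which instabilities were observed in \cite{Rie24}.
Theorem~\ref{thm:fast} shows that its sensitivity to errors in $K$, such as
those from matrix compression, grows at most like $\log^2p$. We make no claim
about the diagonalization itself.

\paragraph{Choice of the mesh}
The bound \eqref{eq:L2} involves all delayed copies of the data. This is to be
expected, since our class contains the delays $K(s)=e^{-xs}$. The bound allows
coarse steps before a rapid signal arrives. To justify coarse steps after it
has passed, one needs more information on $K$, such as local energy decay.

\paragraph{Limitations}
For a final time $T$, the results apply to $K(\cdot/T)$ and involve $K$ on
$\Re s\ge\sigma/T$. For scattering, the constants therefore grow polynomially
in $T$. Kernels with singularities in $\C_+$ are not covered. We have not
optimized the constants or the regularity assumptions on $g$.
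Theorem~\ref{thm:fast} accounts for errors in the products and takes the other
operations to be exact. We report no numerical experiments, so the problem size
at which the algorithm overtakes the quadratic one remains to be determined.

\appendix
\section{Sharpness of the nodal order}\label{sec:sharp}
We construct a kernel that oscillates slightly below the frequency
$Y_*=h^{-(2p+1)/(2p+2)}$, and a mesh whose steps follow its signs. Constants
may depend on $p$, $\mu$ and the fixed functions $g$ and $\chi$ below.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{Step 1: construction.} Fix a causal $g\in C^\infty(\R)$ with
$g^{(p+2)}=1$ on $[\frac12,1]$. Fix a real $\chi\in C_c^\infty(0,1)$ with
$\chi^{(2p+3)}(\frac12)=1$, and put $\varphi:=\chi^{(2p+4)}$. The integrals of
$\varphi$ over the two halves of $(0,1)$ are $1$ and $-1$.

Let $\eta\in(0,1)$, to be fixed later, and let $Y$ be the power of two in
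$(\eta Y_*/2,\eta Y_*]$. For small $h$ we have $2\le Y\le1/(2h)$. The
Rudin--Shapiro signs $\epsilon_k\in\{\pm1\}$, $0\le k<Y/2$, satisfy
$|\sum_k\epsilon_kz^k|\le Y^{1/2}$ for $|z|\le1$ \cite{Rud59}. Let $W$ be the
Laplace transform of
\[
 w(x):=Y^{1/2}\sum_{0\le k<Y/2}\epsilon_k\,\varphi(Yx-k),
\]
and set $K(s):=Y^{\mu+p-1}s^{1-p}W(s)$. Then
\begin{equation}\label{eq:W}
 |W(s)|\lesssim\min(|s|/Y,\,Y/|s|)^{2p+4}\qquad(\Re s\ge0),
\end{equation}
and hence $|K(s)|\lesssim|s|^\mu$.

On $(0,\frac12]$ we use the step $h$. If $\epsilon_k=1$, we use the step $h$
where $Y(1-t)\in(k,k+\frac12)$ and the step $h/2$ where
$Y(1-t)\in(k+\frac12,k+1)$. If $\epsilon_k=-1$, we interchange the two.

\emph{Step 2: the leading term.} Let $K_l(s):=s^{-l}K(s)$. Iterating
$\II\phi=D^{-1}\II\phi'-D^{-1}\EE\phi$ shows that the error at $t=1$ is
\[
 E=\Big[K_{p+4}(\partial_t)g^{(p+4)}-K_{p+4}(D)\II g^{(p+4)}
 +\sum_{l=1}^{p+4}K_l(D)\EE g^{(l-1)}\Big](1).
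\]
We have $(K_l(D)f)(1)=\frac1{2\pi}\int_\R K_l(\ii y)A(\ii y)f\,dy$, and
\eqref{eq:W} gives $\|s^{-r}W\|_{L^2(\ii\R)}\lesssim Y^{1/2-r}$ for
$0\le r\le2p+3$. We estimate each term after dividing by $Y^{\mu+p-1}$.

By Plancherel's theorem and \eqref{eq:planch}, the first two terms are
$O(Y^{-2p-5/2})$. This is $O(\eta^{-2p-2}h^{2p+1}Y^{-1/2})$. By
Lemma~\ref{lem:moments} and \eqref{eq:planch}, the Legendre components of
degree $j$ in the $l$-th summand give $O(h^{2p+1}Y^{3/2-p-l+j})$. This is
$O(h^{2p+1}Y^{-1/2})$ unless $(l,j)=(1,p)$. With $c_{n,p}$ and
$z:=\sum_nz_{n,p}$ from Lemma~\ref{lem:moments} for $\phi=g$, we obtain
\begin{equation}\label{eq:lead}
 Y^{1-p-\mu}E=\frac1{2\pi}\int_\R W(\ii y)A(\ii y)z\,dy
 +O\big(\eta^{-2p-2}h^{2p+1}Y^{-1/2}\big).
\end{equation}

\emph{Step 3: comparison with exact propagation.} Let
$\psi(\zeta):=\widehat A(\zeta)\widehat D^{-p}L_p$. Then
$\psi(0)=\int_0^1\widehat D^{-p}L_p\ne0$, because $\widehat D^{-1}$ is
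tridiagonal with nonzero off-diagonal entries. For $t\in I_n$ define
\[
 \beta(t):=\psi(0)h_n^pc_{n,p},\qquad
 \Phi(t,s):=e^{-s(1-t)}\frac{\psi(h_ns)}{\psi(0)}\prod_{l>n}\widehat R(h_ls).
\]
Then $|\beta|\lesssim h^{2p+1}$, and \eqref{eq:merge} gives
$A(s)z=\int_0^1\beta(t)e^{s(1-t)}\Phi(t,s)\,dt$. Let $B(s)$ be the same
integral without $\Phi$.

We have $hY_*\to0$ and $\sum_l(h_lY_*)^{2p+2}\le1$. By \eqref{eq:pade},
$\Phi(t,\cdot)$ is therefore holomorphic and uniformly bounded on
$|s|\le Y_*$ for small $h$. As $\Phi(t,0)=1$, Cauchy's estimates give
\[
 \Phi(t,s)=1+\sum_{j\ge1}\Phi_j(t)(s/Y_*)^j,\qquad|\Phi_j(t)|\lesssim1 .
\]
We apply Plancherel's theorem to each term. For $Y'\le Y_*/2$ this yields
\[
 \Big(\int_{|y|\le Y'}|A(\ii y)z-B(\ii y)|^2\,dy\Big)^{1/2}\lesssim\frac{Y'}{Y_*}\,h^{2p+1}.
\]
For $Y'>Y_*/2$ the same bound follows by estimating $Az$ and $B$ separately,
using \eqref{eq:planch}. We take $Y'=2^jY$, use \eqref{eq:W}, and sum over
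$j\ge0$. Together with Fourier inversion for the term with $B$, this gives
\begin{equation}\label{eq:compare}
 \frac1{2\pi}\int_\R W(\ii y)A(\ii y)z\,dy
 =\int_0^1\beta(t)w(1-t)\,dt+O\big(\eta\,h^{2p+1}Y^{1/2}\big).
\end{equation}

\emph{Step 4: conclusion.} On $[\frac12,1]$, the function $g$ is a polynomial
of exact degree $p+2$. The functional \eqref{eq:defect} with $v=L_p$
annihilates all lower degrees, so $c_{n,p}=c_*h_n^{p+1}$ there, with a constant
$c_*$. For $\Pi$ we have $c_*\neq0$ because $\Pi L_{p+1}=L_p$. For Radau
interpolation we have $c_*\neq0$ because $(gL_p)'$ has exact degree $2p+1$, for
which the Radau rule is not exact. By the choice of the mesh, all $k$
contribute equally, and
\[
 \int_0^1\beta(t)w(1-t)\,dt=\tfrac12\psi(0)c_*\big(1-2^{-2p-1}\big)h^{2p+1}Y^{1/2}.
\]
With \eqref{eq:lead} and \eqref{eq:compare} we arrive at
\[
 |E|\ge h^{2p+1}Y^{\mu+p-1/2}\big(c-C\eta-C\eta^{-2p-2}Y^{-1}\big).
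\]
Fix $\eta$ small. Then $|E|\gtrsim h^{2p+1}Y_*^{\mu+p-1/2}=h^\gamma$ for all
small $h$. Dividing $K$ by a constant proves the first claim.

The functionals $K\mapsto h^{-\gamma}\log(1/h)\,E$ are continuous on the Banach
space of holomorphic functions with $\sup_{\C_+}|s|^{-\mu}|K(s)|<\infty$, and
we have shown that their norms are unbounded. The uniform boundedness principle
gives the second claim.
\end{proof}

\end{document}
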